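# Denominators in the asymptotic Hecke algebra via an Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawydiak proved that the inverse of Lusztig's homomorphism, from an affine Hecke algebra to its asymptotic algebra, has rational coefficients whose denominators divide a fixed power of the Poincaré polynomial. We give a short algebraic proof. The main step expresses the dimension of a module over the asymptotic algebra as an Euler characteristic of Tor groups over the Hecke algebra. The proof uses neither harmonic analysis nor the Kazhdan–Lusztig classification of simple modules.

## 1. The theorem

Let $R\subset X$ be the roots and the lattice of a reduced root datum, with a chosen positive system. Let $W_0$ be the Weyl group, $w_0$ its longest element, and $n=\ell(w_0)$. The extended affine Weyl group $W=W_0\ltimes X$ equals $\Omega\ltimes W'$. Here $W'=W_0\ltimes\mathbb ZR$ is a Coxeter group with simple reflections $S$, and $\Omega$ consists of the elements of length zero. Put
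$$A=\mathbb C[v^{\pm1}],\qquad q=v^2,\qquad P(q)=\sum_{u\in W_0}q^{\ell(u)}.$$

Let $H$ be the Hecke algebra of $W$ over $A$, with standard basis $T_w$ and relations $(T_s+1)(T_s-q)=0$. We use the Kazhdan–Lusztig basis
$$c_w=v^{-\ell(w)}\sum_{y\le w}P_{y,w}(q)T_y,\qquad c_xc_y=\sum_z h_{x,y,z}c_z .$$
Let $\mathbf a(z)=\max_{x,y}\deg_v h_{x,y,z}$. The distinguished involutions form the finite set $\mathcal D=\{d\in W':\mathbf a(d)=\ell(d)-2\deg P_{1,d}\}$.

Lusztig's asymptotic algebra $J$ has a $\mathbb C$-basis $t_w$ ($w\in W$). The coefficient of $t_z$ in $t_xt_y$ is the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. Write $J_A=J\otimes A$. Lusztig's homomorphism is
$$\psi:H\to J_A,\qquad \psi(c_x)=\sum_{d\in\mathcal D,\ \mathbf a(z)=\mathbf a(d)}h_{x,d,z}\,t_z .$$
Complete both algebras by allowing infinite sums $\sum b_wc_w$ and $\sum b_wt_w$ whose coefficients tend to $0$ in $\mathbb C((v^{-1}))$. Then $\psi$ becomes an isomorphism [L2, 2.8], so we can write
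$$\psi^{-1}(t_w)=\sum_{x\in W}a_{x,w}T_x,\qquad a_{x,w}\in\mathbb C((v^{-1})).$$

**Theorem** (Dawydiak [D1, Theorem 2]).

1. *Each $a_{x,w}$ is a rational function. More precisely, $v^{\ell(w)+\mathbf a(w)}a_{x,w}\in\mathbb C(q)$. For each two-sided cell $\mathbf c$, the coefficients $a_{x,w}$ with $w\in\mathbf c$ have a least common denominator $D_{\mathbf c}\in\mathbb C[q]$, and it is independent of $x$.*
2. *There is an $N$ such that $P^Na_{x,w}\in A$ for all $x,w\in W$.*
3. *If $d$ is a distinguished involution in the lowest two-sided cell, then $a_{1,d}=1/P$.*

Denominators are taken up to units of $A$. The paper [D1] uses the other Kazhdan–Lusztig basis together with an involution $\dagger$. For $x\in W'$, its map $\phi\circ\dagger$ is given by our formula for $\psi(c_x)$ with $t_z$ replaced by $(-1)^{\ell(z)+\mathbf a(z)}t_z$. Each other coset of $W'$ carries one further constant sign. So its $a_{x,w}$ agree with ours up to a sign depending only on $w$, and this sign is $+1$ for $w\in\mathcal D$.

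### Previous work

Type $\tilde A_1$ was treated by explicit computation in [D0]. The only proof of the general theorem that I know is the one in [D1]. It realizes $t_w$ as a Schwartz function on a $p$-adic group through the work of Braverman and Kazhdan [BK], which rests on the classification results [KL], [L4] and [X2]. It then uses the explicit Plancherel formula, the rationality of formal degrees, iterated residues, and estimates that allow passage from prime powers to a formal variable. Finally, it locates the poles by a theorem of Bezrukavnikov, Dawydiak and Dobrovolska [BDD]: after inverting $P$, the map $\psi$ is surjective on cocentres. Later descriptions of $J$ and its cocentre [BKK], [D2] use equivariant $K$-theory.

### What is new

The contribution is the proof. It has three steps.

* The theorem follows from a uniform form of surjectivity on cocentres (§3). We prove this surjectivity rather than quote it.
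* Surjectivity follows from the formula
$$\dim \mathbf 1_iE=\sum_k(-1)^k\dim\operatorname{Tor}^H_k(H^i,E_\zeta),$$
whose notation is explained in §2. The right side is independent of the parameter $\zeta$ as long as $P(\zeta^2)\neq0$. So the formula need only be checked at one value of $\zeta$ (§4).
* At a transcendental $\zeta$, the formula follows from a linear independence statement, which we prove directly from the Bernstein presentation (§5).

The Euler characteristic argument replaces [BDD] and [X2]. The independence statement is a special case of [L3, Theorem 3.4], and a reader willing to quote that theorem can skip §5. We include the direct proof so that no classification theorem is needed. Borrowed arguments are credited where they occur.

## 2. Standard facts

Besides the definitions above, we use the following four facts.

**(F1) Cells** ([L1], [L2, §§1–2]; see also [L6, Chapter 18]). We have $0\le\mathbf a\le n$. The lowest two-sided cell is $\{w:\mathbf a(w)=n\}$, and it contains $w_0\in\mathcal D$. The $t_d$ ($d\in\mathcal D$) are orthogonal idempotents. For each two-sided cell $\mathbf c$, the $t_w$ with $w\in\mathbf c$ span an ideal $J_{\mathbf c}$. Moreover $J=\prod_{i=0}^nJ^i$, where $J^i$ is spanned by the $t_w$ with $\mathbf a(w)=i$ and has unit
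$$\mathbf 1_i=\sum_{d\in\mathcal D,\ \mathbf a(d)=i}t_d .$$

The $c_w$ with $\mathbf a(w)\ge i$ span a two-sided ideal $H^{\ge i}$, and $\psi(H^{\ge i})\subset\bigoplus_{k\ge i}J^k_A$. Identify the bimodule $H^i=H^{\ge i}/H^{\ge i+1}$ with $J^i_A$ by $c_w\leftrightarrow t_w$. Then:

* the left action of $h\in H$ is left multiplication by $\psi(h)$;
* the right action of $H$ commutes with left multiplication by $J$.

**(F2) The Bernstein presentation** ([L5, §3]). The algebra $H$ contains a copy of the group algebra $A[X]$, with basis $\theta_x$. For dominant $x$ we have $\theta_x=v^{-\ell(x)}T_x$. Also $H=\bigoplus_{u\in W_0}T_uA[X]$. For a simple root $\alpha$ with reflection $s$, and for $f\in A[X]$,
$$fT_s-T_s\,s(f)=(q-1)\frac{f-s(f)}{1-\theta_{-\alpha}}.$$

It follows that $H$ is a finite module over the finitely generated central subalgebra $Z=A[X]^{W_0}$, so $H$ is Noetherian. The left and right actions of $Z$ on $H^i$ agree. By (F1), therefore, $\psi(Z)$ is central in $J_A$ and $J_A$ is a finite $Z$-module. By the Nullstellensatz, simple modules over $J_A$ or $J$ are finite-dimensional over $\mathbb C$.

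**(F3) Finite Hecke algebras** ([GU]). The complex Hecke algebra of a finite Weyl group is semisimple if its parameter is nonzero and is not a root of the group's Poincaré polynomial.

Suppose that $R$ is irreducible and $I\subsetneq S$. Then the Poincaré polynomial $P_I$ of $W_I$ divides $P$. Indeed, $W_I$ maps isomorphically onto a reflection subgroup of $W_0$. Its ring of polynomial invariants is free over that of $W_0$, of graded rank $P/P_I$.

**(F4) The lowest cell** ([X1]). If $R$ is irreducible and $X$ is the weight lattice, then $J^n$ is a matrix algebra over a commutative ring, and the $t_d$ in it are the diagonal matrix units.

We need (F4) only for part 3, for which [D1] also relies on Xi's description of the lowest cell.

**Notation.** For $\zeta\in\mathbb C^\times$, let $H_\zeta=H/(v-\zeta)H$. A $J$-module $E$ becomes, through $\psi$, an $H_\zeta$-module $E_\zeta$. Call $\zeta$ *good* if $P(\zeta^2)\ne0$. We write $K(B)$ for the Grothendieck group of finite-dimensional $B$-modules, and $[B,B]$ for the span of the commutators in $B$.

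## 3. Reduction to commutators

**Proposition 1.** *Let $R$ be irreducible and $W=W'$. There is an $N$ such that*
$$P^NJ_A\subset\psi(H)+[J_A,J_A].$$

We first deduce the Theorem. The use of the cocentre to control denominators comes from [D1].

Let $\tau$ be the coefficient of $T_1$, a continuous functional on the completion of $H$. We have $\tau(T_xT_y)=q^{\ell(x)}\delta_{xy,1}$, so $\tau$ is a trace. Transport it to $J_A$ by $\psi$. Then
$$\tau(\psi(H))\subset A,\qquad a_{x,w}=q^{-\ell(x)}\,\tau\big(t_w\,\psi(T_{x^{-1}})\big).\tag{3.1}$$

In proving parts 2 and 3, we may take $R$ irreducible and choose $X$ as we like. To see this, let $w\in W'$ and $\omega\in\Omega$. The element $\psi^{-1}(t_w)$ can be computed inside $W'$, and $\psi^{-1}(t_{\omega w})=T_\omega\psi^{-1}(t_w)$ by (F1). For $W'$, the algebras $H$ and $J$ and the map $\psi$ are tensor products over the irreducible components of $R$. So both the coefficients and $P$ are products over the components.

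*Part 2.* Take $W=W'$. Proposition 1 gives $P^N\tau(J_A)\subset A$. Now apply (3.1).

*Part 1.* Since $T_{x^{-1}}$ is invertible and $J_{\mathbf c}$ is an ideal, (3.1) gives
$$\sum_{w\in\mathbf c}A\,a_{x,w}=\tau(J_{\mathbf c}\otimes A).$$
This module is independent of $x$, and it lies in $P^{-N}A$ by part 2.

It remains to check parity. The automorphism $v\mapsto-v$ of $H$ that fixes every $T_x$ sends $c_x$ to $(-1)^{\ell(x)}c_x$. Hence $h_{x,y,z}(-v)=(-1)^{\ell(x)+\ell(y)+\ell(z)}h_{x,y,z}(v)$. Also $\ell(d)\equiv\mathbf a(d)\pmod 2$ for $d\in\mathcal D$. So $\psi$ intertwines this automorphism with the map
$$v\mapsto -v,\qquad t_z\mapsto(-1)^{\ell(z)+\mathbf a(z)}t_z.$$
Therefore $v^{\ell(w)+\mathbf a(w)}a_{x,w}$ is even in $v$.

*Part 3.* Take $X$ to be the weight lattice. By (F4), a trace takes the same value on all the $t_d$ in the lowest cell. So it suffices to treat $e=t_{w_0}$.

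We have $c_{w_0}=v^{-n}\sum_{u\in W_0}T_u$ and $c_{w_0}^2=v^{-n}Pc_{w_0}$. Put $y=\psi(c_{w_0})$. By (F1), $ye=v^{-n}Pe$. The element $y$ is obtained from $e$ by the right action of $\sum_{d\in\mathcal D,\,\mathbf a(d)=n}c_d$, so (F1) also gives $ey=y$. Hence
$$v^{-n}=\tau(y)=\tau(ey)=\tau(ye)=v^{-n}P\,\tau(e).$$
Thus $a_{1,d}=\tau(e)=1/P$. ∎

## 4. The Euler characteristic

From now on $R$ is irreducible and $W=W'$. The following statement is proved in §5, independently of this section.

**Proposition 2.** *Let $\zeta\in\mathbb C$ be transcendental. Then the map $K(J)\to K(H_\zeta)$, $[E]\mapsto[E_\zeta]$, is injective.*

The polynomial $P$ enters through the next lemma. Its proof uses the familiar resolution attached to the faces of an alcove; compare [OS] and [OlS].

**Lemma 3.** *If $\zeta$ is good, then $H_\zeta$ has finite global dimension.*

*Proof.* For $I\subset S$, let $B_I\subset H_\zeta$ be the subalgebra generated by the $T_s$ with $s\in I$. For an $H_\zeta$-module $M$, consider the complex
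$$0\to H_\zeta\otimes_{\mathbb C} M\to\bigoplus_{|I|=1}H_\zeta\otimes_{B_I}M\to\cdots\to H_\zeta\otimes_{B_S}M=M\to0,$$
whose maps are the natural projections with simplicial signs.

The term indexed by $I$ is $\bigoplus_w T_w\otimes M$, where $w$ runs over the elements with $I\subset S_w:=\{s\in S:ws>w\}$. Filter the complex by $\ell(w)$. In the associated graded complex, the summand for $w$ is $M$ tensored with the augmented cochain complex of the simplex with vertex set $S_w$. Since $W$ is infinite, $S_w$ is nonempty. So each summand is exact, and hence so is the original complex.

For $I\neq S$, the algebra $B_I$ is semisimple by (F3), so $H_\zeta\otimes_{B_I}M$ is projective. Thus $M$ has a projective resolution of length $|S|-1$. ∎

Choose a resolution $Q_\bullet\to H^i$ by finitely generated free right $H$-modules. Since $H^i$ is free over $A$, the resolution stays exact modulo $v-\zeta$. Let $\zeta$ be good and let $M$ be a finite-dimensional $H_\zeta$-module. The spaces $\operatorname{Tor}^H_k(H^i,M)$ are finite-dimensional. They can be computed over $H_\zeta$, so they vanish for large $k$ by Lemma 3. The same holds with $H^{\ge i}$ in place of $H^i$. Therefore
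$$\chi_i(M)=\sum_k(-1)^k\dim\operatorname{Tor}^H_k(H^i,M)$$
is defined and is additive in $M$.

**Lemma 4.** *For good $\zeta$ and every finite-dimensional $J$-module $E$,*
$$\chi_i(E_\zeta)=\dim\mathbf 1_iE.$$

*Proof.* We first show that the left side does not depend on $\zeta$. The complex $Q_\bullet\otimes_H(E\otimes A)$ consists of finitely generated free modules over the principal ideal domain $A$. Let $r_k$ be the rank of its $k$-th homology. Let $e_k$ be the dimension of the kernel of $v-\zeta$ on that homology, and put $e_{-1}=0$. By the universal coefficient theorem,
$$\dim\operatorname{Tor}^H_k(H^i,E_\zeta)=r_k+e_k+e_{k-1}.$$
For good $\zeta$, all these numbers vanish when $k$ is large. Hence $\chi_i(E_\zeta)=\sum_k(-1)^kr_k$, which is independent of $\zeta$.

We may therefore take $\zeta$ transcendental. By (F1), each $E^{i,k}=\operatorname{Tor}^H_k(H^i,E_\zeta)$ is a $J^i$-module, and its natural left $H$-module structure is $(E^{i,k})_\zeta$. Apply the long exact Tor sequences to the bimodule sequences
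$$0\to H^{\ge i+1}\to H^{\ge i}\to H^i\to0 .$$
Since $H^{\ge0}=H$ and $H^{\ge n+1}=0$, we obtain
$$[E_\zeta]=\sum_{i,k}(-1)^k[(E^{i,k})_\zeta]\quad\text{in }K(H_\zeta).$$
By Proposition 2, $[E]=\sum_{i,k}(-1)^k[E^{i,k}]$ in $K(J)$. Taking the trace of $\mathbf 1_i$ proves the lemma. ∎

The next proof uses a construction of Lusztig [L3, §1].

**Lemma 5.** *Let $\zeta$ be good and let $M$ be a finite-dimensional $H_\zeta$-module. If $H^{\ge i}M=0$, then $\chi_i(M)=0$.*

*Proof.* We show by induction on $k\le i$ that $H^{\ge k}M=0$ implies $\chi_i(M)=0$. If $k=0$, then $M=0$.

Suppose that $k<i$ and $H^{\ge k+1}M=0$. Then $E=H^k\otimes_HM$ is a finite-dimensional $J^k$-module, and multiplication defines an $H$-linear map $m:E_\zeta\to M$. The cokernel of $m$ is killed by $H^{\ge k}$. So is the kernel, because $he=h\otimes m(e)$ for $h\in H^{\ge k}$ and $e\in E$. By induction, additivity and Lemma 4,
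$$\chi_i(M)=\chi_i(E_\zeta)=\dim\mathbf 1_iE=0.\qquad∎$$

*Proof of Proposition 1.* Put $L_i=\psi(H^{\ge i})\mathbf 1_i$. This is the image of $H^i=J^i_A$ under the right action of $\sum_{d\in\mathcal D,\,\mathbf a(d)=i}c_d$. By (F1), it is a left ideal of $J^i_A$. So $L_iJ^i_A$ is a two-sided ideal.

Suppose that the ring $(J^i_A/L_iJ^i_A)[1/P]$ is nonzero, and let $E$ be a simple module over it. The ring is finite over $Z[1/P]$. So $E$ is finite-dimensional, and $v$ acts on it by a good scalar $\zeta$. By construction, $H^{\ge i}E_\zeta=0$. Lemmas 4 and 5 then give $\dim E=\chi_i(E_\zeta)=0$, a contradiction.

Hence there is an $m$ such that $P^mJ^i_A\subset L_iJ^i_A$ for all $i$. For $l\in L_i$ and $j\in J^i_A$, the element $lj$ differs from $jl\in L_i$ by a commutator. Therefore
$$P^mJ^i_A\subset L_i+[J_A,J_A]\subset\psi(H)+[J_A,J_A]+\bigoplus_{k>i}J^k_A .$$
Descending induction on $i$ proves the proposition with $N=m(n+1)$. ∎

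## 5. Proof of Proposition 2

For generic $v$, we show that a simple $J$-module is induced from a constant twist of a module defined over $\overline{\mathbb Q(v)}$. That inducing module stays simple when $v$ is specialized to a transcendental number, and it can be recovered afterwards.

Step 3 below is a simple case of Lusztig's reduction theorem [L5, §8]. Step 4 is related to his notion of constant type [L4]. Step 5 uses the norm comparison familiar from the Langlands classification.

Let $F$ be an algebraic closure of $\mathbb C(v)$, and let $F_0$ be the algebraic closure of $\mathbb Q(v)$ in $F$. Put
$$U=\{u\in F^\times: u^m\in v^{\mathbb Z}\text{ for some }m\ge1\}\subset F_0 .$$
We make two choices, both independent of the modules considered.

* The group $F^\times/U$ is torsion-free and has the cardinality of $\mathbb R$, so it embeds in $\mathbb R$. Fix a homomorphism $\lambda:F^\times\to\mathbb R$ with kernel $U$, scaled so that $\lambda(\zeta)=1$.
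* Extend the map $A\to\mathbb C$, $v\mapsto\zeta$, to a homomorphism $\pi:\mathcal O\to\mathbb C$, where $\mathcal O$ is a valuation ring of $F$. Since $\zeta$ is transcendental, $\mathcal O$ contains $\mathbb Q(v)$, and hence $F_0$. The map $\pi$ is injective on the field $F_0$.

Fix a $W_0$-invariant inner product on $X_{\mathbb R}$, and use it to identify $\operatorname{Hom}(X,\mathbb R)$ with $X_{\mathbb R}$. A *weight* of a module is a character $\eta$ of $X$ whose joint generalized eigenspace for the $\theta_x$ is nonzero. Thus $\lambda\eta\in X_{\mathbb R}$.

Let $E$ be a simple $J^i$-module. Through $\psi$, the space $V=E\otimes F$ is a module over $H\otimes_AF$.

### Step 1. The module $V$ is simple and determines $E$

If $\mathbf a(x)=i$, then $v^{-i}c_x$ acts on $V$ by a matrix over $\mathbb C[v^{-1}]$ whose constant term is the matrix of $t_x$. These $t_x$ span $\operatorname{End}E$. So the $c_x$ span $\operatorname{End}_FV$, and $V$ is simple.

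If $E'$ is a simple $J^i$-module not isomorphic to $E$, the same argument shows that the $c_x$ span $\operatorname{End}_FV\times\operatorname{End}_FV'$. So $V\not\cong V'$. Finally, $V$ determines $i$, as the largest integer with $H^{\ge i}V\ne0$.

### Step 2. Integrality of the weights

The element $\tilde T_w=v^{-\ell(w)}T_w$ is a $\mathbb C[v^{-1}]$-combination of the $c_y$. Since $\mathbf a\le n$, it follows that $\psi(\tilde T_w)\in v^nJ[v^{-1}]$ for all $w$. The bar involution fixes the $c_y$ and the $h_{x,y,z}$, and sends $\tilde T_{w^{-1}}$ to $\tilde T_w^{-1}$. So also $\psi(\tilde T_w^{-1})\in v^{-n}J[v]$.

For dominant $x\in X$ and $m\ge0$, we have $\theta_x^m=\tilde T_{mx}$. Hence the matrices on $V$ of all these powers lie in one finitely generated $\mathbb C[v^{-1}]$-module. Their inverses lie in one finitely generated $\mathbb C[v]$-module. So for every weight $\eta$ of $V$ and every dominant $x$,
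$$\eta(x)\text{ is integral over }\mathbb C[v^{-1}],\qquad \eta(x)^{-1}\text{ is integral over }\mathbb C[v].\tag{5.1}$$

### Step 3. The module $V$ is induced

For $\mu\in X_{\mathbb R}$, let $V[\mu]$ be the sum of the generalized weight spaces with $\lambda\eta=\mu$. Let $\alpha$ be a simple root with reflection $s$. By (F2), the element $\iota=T_s(1-\theta_{-\alpha})-(q-1)$ satisfies
$$f\iota=\iota\,s(f)\quad(f\in A[X]),\qquad \iota^2=(q-\theta_\alpha)(q-\theta_{-\alpha}).$$
If $s\mu\ne\mu$, then every weight $\eta$ of $V[\mu]$ has $\eta(\alpha)\notin U$. So $\iota$ is an isomorphism $V[\mu]\to V[s\mu]$. Thus $\dim V[\mu]$ is constant on $W_0$-orbits.

Choose a dominant $\nu$ with $\sigma:=V[\nu]\neq0$. Its stabilizer $W_\nu$ is the standard parabolic subgroup of $W_0$ with root system $R_\nu=R\cap\nu^\perp$. The subalgebra
$$H(\nu)=\bigoplus_{u\in W_\nu}T_uA[X]$$
commutes with $A[X]^{W_\nu}$, so it preserves $\sigma$. Also, $H$ is a free right $H(\nu)$-module of rank $|W_0\nu|$.

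Let $\sigma_1\subset\sigma$ be a nonzero submodule. Since $V$ is simple, $\operatorname{Ind}\sigma_1=H\otimes_{H(\nu)}\sigma_1$ maps onto $V$. Therefore
$$|W_0\nu|\dim\sigma_1\ \ge\ \dim V\ \ge\ |W_0\nu|\dim\sigma .$$
It follows that $\sigma$ is simple and that
$$V=\operatorname{Ind}\sigma=\bigoplus_{\mu\in W_0\nu}V[\mu].$$

### Step 4. A constant twist of $\sigma$ is defined over $F_0$

For $x\in X^{W_\nu}$, the element $\theta_x$ is central in $H(\nu)$. So it acts on $\sigma$ by a scalar $\xi(x)$. We claim that $\xi(x)\in\mathbb C^\times$.

Choose $w\in W_0$ with $wx$ dominant. The centre acts on $V$ by a character, so all the weights of $V$ lie in one $W_0$-orbit. A weight of $V[w\nu]$ therefore has the form $w'\eta$, where $\eta$ is a weight of $\sigma$ and $w'\in wW_\nu$. Its value at $wx=w'x$ is $\xi(x)$. By (5.1), $\xi(x)$ is integral over $\mathbb C[v^{-1}]$ and $\xi(-x)$ is integral over $\mathbb C[v]$. The same applies to $-x$. So the minimal polynomial of $\xi(x)$ over $\mathbb C(v)$ has coefficients in $\mathbb C[v]\cap\mathbb C[v^{-1}]=\mathbb C$. This proves the claim.

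The subgroup $X^{W_\nu}\oplus\mathbb ZR_\nu$ has finite index in $X$. Extend $\xi$ to a character $X\to\mathbb C^\times$ that is trivial on $R_\nu$. We fix one such extension for each pair $(\nu,\xi)$. By (F2), the assignment $\theta_x\mapsto\xi(x)\theta_x$, $T_u\mapsto T_u$ is an automorphism of $H(\nu)$. Write $\sigma=\sigma_0\otimes\xi$ for the corresponding twist.

The weights of $\sigma_0$ are trivial on $X^{W_\nu}$ and take values in $\ker\lambda=U$ on $R_\nu$. Hence they take values in $U\subset F_0$ on all of $X$. In particular, $F_0[X]^{W_\nu}$ acts on $\sigma_0$ by an $F_0$-valued character. The algebra $H(\nu)$ is defined over $\mathbb Z[v^{\pm1}]$, and the quotient of its $F_0$-form by this character is a finite-dimensional algebra $B$. Since $F_0$ is algebraically closed, the simple $B\otimes_{F_0}F$-module $\sigma_0$ is defined over $F_0$.

### Step 5. Specialization

Write $\sigma_0$ by matrices over $F_0$, and put $\bar\sigma=\pi(\sigma_0)\otimes\xi$. This is a simple $H(\nu)$-module on which $v$ acts by $\zeta$.

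The pair $(\nu,\bar\sigma)$ determines $E$. Indeed, the action of $X^{W_\nu}$ recovers $\xi$. The injectivity of $\pi$ on $F_0$ then recovers the character of $\sigma_0$. These determine $\sigma$ and $V$, and hence $E$ by Step 1.

Applying $\pi$ to the character of $V=\operatorname{Ind}\sigma$ gives
$$[E_\zeta]=[\operatorname{Ind}\bar\sigma]\quad\text{in }K(H_\zeta).$$
By Step 4, the weights $\eta$ of $V$ take values in $\mathbb C^\times U\subset\mathcal O^\times$. The weights of $\operatorname{Ind}\bar\sigma$, with multiplicity, are the $\pi\eta$. Those with $\lambda\eta=\nu$ account exactly for the $H(\nu)$-submodule $\bar\sigma$.

Suppose that $\eta(x)^m=cv^k$, with $c\in\mathbb C^\times$ and $m\ge1$. Since $\lambda(v)=0$ and $\lambda(\zeta)=1$, we have
$$(\lambda\pi\eta,x)=(\lambda\eta,x)+k/m .$$
If $x$ is dominant, then $k\le0$ by (5.1). If $\eta$ is a weight of $\sigma$ and $x\in X^{W_\nu}$, then $k=0$ by Step 4. By linearity,
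$$(\lambda\pi\eta,\mu)\le(\lambda\eta,\mu)\quad\text{for all weights $\eta$ of $V$ and all dominant }\mu\in X_{\mathbb R},\tag{5.2}$$
$$(\lambda\pi\eta,\nu)=|\nu|^2\quad\text{for all weights $\eta$ of }\sigma.\tag{5.3}$$

Now suppose that there is a nontrivial relation among the classes $[E_\zeta]$ of pairwise non-isomorphic simple $J$-modules. Among the modules that occur in it, choose $E$ with $|\nu|$ maximal. Restrict the relation to $H(\nu)$. The simple module $\bar\sigma$ occurs in $\operatorname{Ind}\bar\sigma$. So it must also occur in $\operatorname{Ind}\bar\sigma'$ for another module $E'$ in the relation, with data $V'$, $\nu'$, $\sigma'$.

For every weight $\eta'$ of $V'$, (5.2) and the Cauchy–Schwarz inequality give
$$(\lambda\pi\eta',\nu)\ \le\ (\lambda\eta',\nu)\ \le\ |\nu'|\,|\nu|\ \le\ |\nu|^2 .$$
Equality throughout forces $\lambda\eta'=\nu$. By (5.3), equality does hold for the weights of the composition factor $\bar\sigma$. So $\nu\in W_0\nu'$, and hence $\nu'=\nu$, since both are dominant.

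The weights of $(\operatorname{Ind}\bar\sigma')/\bar\sigma'$ come from those $\eta'$ with $\lambda\eta'\ne\nu$, so none of them gives equality. Thus $\bar\sigma$ does not occur in this quotient, and $\bar\sigma\cong\bar\sigma'$. Hence $E\cong E'$, a contradiction. ∎

This proves Proposition 2 and completes the proof of the Theorem.
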